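# Hadamard matrices with cyclotomic spectrum by a change of basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egan, Ó Catháin and Swartz proved that for each $t\ge2$ there is a real Hadamard matrix of order $2^{2^{t-1}-1}$ whose normalisation has minimal polynomial $x^{2^t}+1$. We give a half-page proof: in a suitable orthonormal basis, the companion matrix of $x^{2^t}+1$ is itself a normalised Hadamard matrix, and so are all its odd powers. This already gives a matrix of order $2^t$. A second short construction, independent of the first, shows that the matrix can also be chosen equivalent to a Sylvester matrix, in every order $2^r$ with $r\ge 2t-3$.

## 1. Known results and what is new

Call a real orthogonal matrix $U$ of order $N$ *flat* if all its entries are $\pm1/\sqrt N$. Thus $U$ is flat exactly when $\sqrt N\,U$ is a Hadamard matrix. Put
$$
A=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
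R=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad
S_r=A^{\otimes r}\quad(r\ge0).
$$
These matrices are flat. The matrix $S_r$ is the normalised Sylvester matrix of order $2^r$, and $S_r^2=I$. The matrix $R$ is the rotation through $\pi/4$, so $R^4=-I$.

We reprove the following result.

**Theorem 1** (Egan, Ó Catháin and Swartz [1, Theorem 1.4]). *For each $t\ge2$ there is a real Hadamard matrix $M$ of order $n_t=2^{2^{t-1}-1}$ such that the minimal polynomial of $M/\sqrt{n_t}$ is $\Phi_{2^{t+1}}(x)=x^{2^t}+1$.*

For $t=2$ the matrix has order $2$ and the polynomial has degree $4$, so in that case the minimal polynomial must be understood over $\mathbb Q$. For every $t\ge3$ we prove the stronger statement in which it is taken over $\mathbb C$.

The matrices of [1] have two further properties, which we also recover:

* **(a)** every odd power of $M/\sqrt{n_t}$ is flat;
* **(b)** $M$ is equivalent to the Sylvester matrix under signed permutations of rows and columns.

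### Previous work

The case $t=2$ underlies the construction of Cohn [2] and Turyn [3]. The only earlier proof of the general case that I know is the one in [1]. It uses the automorphisms of the Sylvester matrix to make $M^2/n_t$ a signed permutation matrix, and then arranges for all its cycles to be negative and of length $2^{t-1}$. This requires:

* an action of $(\mathbb F_2^n\times\mathbb F_2^n)\rtimes \mathrm{GL}_n(\mathbb F_2)$ on the rows and columns;
* an inductive factorisation of a Jordan block over $\mathbb F_2$ as $B(B^{-1})^{\top}$;
* the lengths and sums of the orbits of an affine map;
* the characteristic polynomials of monomial matrices.

The motivation was to turn Butson matrices over the $2^t$-th roots of unity into real Hadamard matrices, in the framework of Egan and Ó Catháin [4]. For that application, Östergård and Paavola [5] obtained the smaller multiplier $2^{t-1}$ in place of $n_t$. Ó Catháin and Swartz [6] simplified their proof, and Egan and Ó Catháin [7] recently showed that this multiplier is optimal. This approach multiplies a Hadamard matrix by powers of a monomial matrix. It does not control the spectrum of the resulting Hadamard matrices, so it does not give Theorem 1.

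### New results

We reverse the usual procedure. We start with a matrix whose spectrum is evident and choose a basis in which it is flat.

**Theorem 2.** *Suppose that a Hadamard matrix of order $m$ exists. Then there is a flat matrix $U$ of order $4m$ whose characteristic polynomial and minimal polynomial over $\mathbb C$ both equal $x^{4m}+1$, and all of whose odd powers are flat.*

Taking $m=2^{t-2}$ gives order $2^t$ in place of the doubly exponential $n_t$. By the Cayley–Hamilton theorem, no smaller matrix has minimal polynomial $x^{2^t}+1$ over $\mathbb C$.

Section 2 proves Theorem 2 and deduces Theorem 1 with property (a). That section alone is the promised simple proof. To obtain (b) as well, Section 3 gives an independent construction.

**Theorem 3.** *Let $t\ge2$ and $r\ge2t-3$. There is a signed permutation matrix $P$ of order $2^r$ such that $U=S_rP$ satisfies $U^{2^t}=-I$ and all odd powers of $U$ are flat. The minimal polynomial of $U$ is $x^{2^t}+1$ over $\mathbb Q$, and also over $\mathbb C$ if $t\ge3$.*

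Since $2^{t-1}-1\ge2t-3$ for all $t\ge2$, this contains Theorem 1 together with (a) and (b).

Beyond elementary linear algebra, we use only the irreducibility of the cyclotomic polynomials $x^{2^s}+1$ over $\mathbb Q$.

## 2. The proof

**Proof of Theorem 2.** Let $e_0,\dots,e_{4m-1}$ be the standard basis of $\mathbb R^{4m}$. Let $C$ be the negacyclic shift
$$
e_0\mapsto e_1\mapsto\cdots\mapsto e_{4m-1}\mapsto-e_0 .
$$
It is orthogonal. It is also the companion matrix of $x^{4m}+1$, which is therefore its characteristic and minimal polynomial.

For $a$ modulo $4$, let $V_a$ be the span of the $m$ vectors $e_i$ with $i\equiv a\pmod 4$. These four spaces are mutually orthogonal, and $C$ maps $V_a$ to $V_{a+1}$ by a signed permutation of coordinates.

Using the rows of a Hadamard matrix of order $m$, choose orthonormal bases of $V_1$ and $V_3$ in which each vector has all $m$ of its coordinates equal to $\pm1/\sqrt m$. Label these $2m$ vectors $f_0,f_2,\dots,f_{4m-2}$ so that $f_i\in V_{i+1}$. Then
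$$
\frac{e_i+f_i}{\sqrt2},\qquad\frac{e_i-f_i}{\sqrt2}\qquad(i=0,2,\dots,4m-2)
$$
is an orthonormal basis of $\mathbb R^{4m}$. Let $U$ be the matrix of $C$ in this basis.

Let $j$ be odd. Each entry of $U^j$ has the form
$$
\tfrac12\big\langle C^j(e_i\pm f_i),\,e_l\pm f_l\big\rangle
=\pm\tfrac12\langle C^je_i,f_l\rangle\pm\tfrac12\langle C^jf_i,e_l\rangle
$$
with $i,l$ even. The two omitted terms vanish because $C^j$ interchanges $V_0\oplus V_2$ and $V_1\oplus V_3$. Of the remaining two inner products:

* $\langle C^je_i,f_l\rangle$ is $\pm1/\sqrt m$ if $i+j-l\equiv1\pmod4$, and is $0$ otherwise;
* $\langle C^jf_i,e_l\rangle$ is $\pm1/\sqrt m$ if $i+j-l\equiv-1\pmod4$, and is $0$ otherwise.

Since $i+j-l$ is odd, exactly one of these congruences holds. So every entry of the orthogonal matrix $U^j$ is $\pm1/\sqrt{4m}$. ∎

It remains to enlarge the order.

**Lemma 4.** *Suppose that $U$ has minimal polynomial $x^{2^t}+1$, over $\mathbb Q$ or over $\mathbb C$, and that its odd powers are flat. Then the same holds for $U\otimes S_r$, for every $r\ge0$.*

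*Proof.* Since $S_r^2=I$, the matrix $U\otimes S_r$ is similar to a direct sum of copies of $U$ and $-U$. These have the same minimal polynomial, because $x^{2^t}+1$ is even. For odd $j$, the matrix $(U\otimes S_r)^j=U^j\otimes S_r$ is flat. ∎

**Proof of Theorem 1, with property (a).** For $t=2$, take $M=\sqrt2\,R$. We have $R^4=-I$, the polynomial $x^4+1$ is irreducible over $\mathbb Q$, and rotations through odd multiples of $\pi/4$ are flat.

For $t\ge3$, apply Theorem 2 to the Sylvester matrix of order $m=2^{t-2}$. Then apply Lemma 4 with $r=2^{t-1}-1-t\ge0$, and multiply by $\sqrt{n_t}$. ∎

**Example.** For $m=1$, take $f_0=e_1$ and $f_2=e_3$. The construction gives
$$
U=\frac12\begin{pmatrix}1&1&-1&1\\-1&-1&-1&1\\1&-1&1&1\\1&-1&-1&-1\end{pmatrix},
$$
with characteristic polynomial $x^4+1$.

## 3. Matrices equivalent to the Sylvester matrix

**Proof of Theorem 3.** By Lemma 4 and the identity $(S_rP)\otimes S_{r'}=S_{r+r'}(P\otimes I)$, it suffices to treat $r=2t-3$.

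Put $k=2^{t-2}$ and $S=S_{t-2}$. Index the standard basis vectors $e_p$ of $\mathbb R^k$ by residues modulo $k$, and let $s_q=Se_q$ be the columns of $S$. Put $A_0=R$, and $A_p=A$ for $p\ne0$. On $\mathbb R^k\otimes\mathbb R^k\otimes\mathbb R^2$, which has dimension $2^{2t-3}$, define
$$
U(e_p\otimes s_q\otimes v)=e_q\otimes s_{p+1}\otimes A_pv. \tag{1}
$$

*Sylvester form.* Since $e_q=Ss_q$, linearity gives
$$U(e_p\otimes w\otimes v)=Sw\otimes Se_{p+1}\otimes A_pv$$
for all $w$. Hence $U=(S\otimes S\otimes A)P=S_{2t-3}P$, where
$$
P(e_p\otimes e_b\otimes v)=e_b\otimes e_{p+1}\otimes AA_pv .
$$
This is a signed permutation, because $AA_p$ is $I$ or $\operatorname{diag}(1,-1)$.

*The identity $U^{4k}=-I$.* Under (1), the pair $(p,q)$ moves to $(q,p+1)$, so it returns to its starting value after $2k$ steps. The matrices applied to $v$ during these steps have subscripts
$$
p,\ q,\ p+1,\ q+1,\ \dots,\ p+k-1,\ q+k-1 .
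$$
The residue $0$ occurs exactly twice in this list, in positions of opposite parity. The product of the matrices is therefore $A^\alpha RA^\beta RA^\gamma$, with $\beta$ even and $\alpha+\beta+\gamma=2k-2$. As $A^2=I$, this product is $R^2$ or $AR^2A$. In either case its square is $-I$.

Thus $U^{4k}=-I$, where $4k=2^t$. By irreducibility, $x^{2^t}+1$ is the minimal polynomial of $U$ over $\mathbb Q$.

*Odd powers.* Fix $i\ge0$. Iterating (1) gives
$$
U^{2i+1}(e_p\otimes s_q\otimes v)=e_{q+i}\otimes s_{p+i+1}\otimes W_{p,q}\,v,
$$
where $W_{p,q}$ is a product of an odd number of factors $A$ or $R$. Both $A$ and $R$ interchange the set $\{(\pm1,0),(0,\pm1)\}$ with the set $\{(\pm1,\pm1)/\sqrt2\}$, so $W_{p,q}$ is flat.

Expanding $e_b=\sum_q S_{b,q}\,s_q$ shows that, in the standard basis, the $2\times2$ block of $U^{2i+1}$ in block row $(c,d)$ and block column $(p,b)$ is
$$
S_{b,\,c-i}\;S_{d,\,p+i+1}\;W_{p,\,c-i}.
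$$
Its entries are $\pm1/(k\sqrt2)$, so $U^{2i+1}$ is flat.

*The minimal polynomial over $\mathbb C$.* Let $t\ge3$, so that $k$ is even. Then the parity of $p+q$ is well defined, and (1) reverses it. Hence $U$ anticommutes with the involution that multiplies $e_p\otimes s_q\otimes v$ by $(-1)^{p+q}$. So $U$ is similar to $-U$.

Since $U$ is flat, $U^2$ is a rational matrix. It is annihilated by the irreducible polynomial $x^{2k}+1$, so every root of that polynomial is an eigenvalue of $U^2$. If $\lambda^{4k}=-1$, it follows that one of $\pm\lambda$ is an eigenvalue of $U$, and therefore both are. The minimal polynomial of $U$ over $\mathbb C$ is thus $x^{4k}+1$. ∎

## 4. The application to Butson matrices

For completeness we deduce [1, Corollary 1.5], using the substitution of [4]. Let $t\ge2$, and let $U$ be any matrix constructed above that satisfies $U^{2^t}=-I$. Write $N$ for its order; in particular we may take $N=n_t$.

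Let $\zeta$ be a primitive $2^t$-th root of unity, and let $H=(\zeta^{a_{il}})$ be an $n\times n$ matrix with $HH^*=nI$. Replace each entry $\zeta^a$ by the $\pm1$ matrix $\sqrt N\,U^{2a+1}$.

The matrix $U^2$ is annihilated by $x^{2^{t-1}}+1$, the minimal polynomial of $\zeta$. So $\zeta\mapsto U^2$ defines a ring homomorphism on $\mathbb Z[\zeta]$. The product of block row $i$ with the transpose of block row $j$ is therefore
$$
N\sum_l (U^2)^{a_{il}-a_{jl}}=Nn\,\delta_{ij}\,I .
$$
The result is a real Hadamard matrix of order $Nn$. This does not improve on the multiplier of [5, 6].

## Credit for ideas

Companion matrices are used to represent roots of unity in [6], where they multiply a Hadamard matrix. The new step in Section 2 is to conjugate the companion matrix into a Hadamard matrix. The matrix (1) is a twisted tensor product of the kind considered by Diţă [8]. Finding a spectrum by following product vectors while the tensor factors are permuted is familiar from the Walsh-quantised baker's map [9].
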